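\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,a4wide}

\title{Orientable sheaves: transfers after one delooping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{thmi}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{num}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\renewcommand{\AA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\HI}{HI(k)}
\newcommand{\HItr}{HI^{tr}(k)}
\newcommand{\Ztr}{\ZZ_{tr}}
\newcommand{\otr}{\otimes^{tr}}
\newcommand{\ori}{\mathrm{or}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{Spec}

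\begin{document}

\begin{abstract}
D\'eglise proved that, over a perfect field, a homotopy module has Voevodsky transfers exactly when the Hopf map acts trivially on it. A homotopy module is a sheaf with an infinite tower of $\GG$-deloopings. We show that a single delooping is enough, and that the base field can be arbitrary. The number of deloopings cannot be reduced further. The transfers are constructed from their poles on a torus, without cycle modules.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Voevodsky's motives are built from homotopy invariant sheaves with transfers, whereas the sheaves of Morel's $\AA^1$-homotopy theory have no transfers \emph{a priori}. The two were related by D\'eglise in \cite{Deg13}, in answer to a conjecture of Morel. Recall that the contraction $M_{-1}$ of a sheaf $M$ is the sheaf of pointed maps from $\GG$ to $M$, so that $M$ is a \emph{delooping} of $M_{-1}$. A homotopy module is a strictly homotopy invariant sheaf with an infinite tower of deloopings. D\'eglise's theorem says that, over a perfect field, homotopy modules with transfers are the same as homotopy modules on which the Hopf map $\eta$ acts by zero, compatibly with tensor products. It was later extended to bases of characteristic zero, and rationally to more general bases, in \cite{BD17}; see also \cite{DFJ22}.

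One may ask how much of the tower is needed. Following Bass and Tate, Morel defined transfers on $M_{-1}$ which depend on the choice of a generator of a field extension, and he showed that the choice is irrelevant on $M_{-2}$ \cite[Ch.~4]{Mor12}. Bachmann and Yakerson \cite{BY20} conjectured that, over a perfect field and for $q\geq1$, $\GG$-stabilization identifies the heart of the category of $q$-effective $S^1$-spectra with that of $q$-effective $\PP^1$-spectra. Bachmann \cite{Bac23} proved this for $q\geq3$, and for $q=2$ in characteristic zero. For $q=2$ in positive characteristic, see \cite{Fel21} and \cite[Th.~2.2.30]{ABH23}. Together with D\'eglise's theorem, these works give Voevodsky transfers from \emph{two} deloopings over a \emph{perfect} field. For one delooping there are partial results: Levine's transfers on the zeroth slice of a $\PP^1$-loop spectrum \cite{Lev10}, Feld's results with rational coefficients \cite{Fel21}, and a full faithfulness theorem \cite[\S6]{BY20}.

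\bigskip

We settle the case of one delooping, integrally and over every field. Let $\HI$ be the category of strictly homotopy invariant sheaves over $k$, let $\HItr$ be the category of such sheaves with transfers, and let $\gamma_*:\HItr\to\HI$ be the forgetful functor. We call $M$ \emph{orientable} if the Hopf map $\eta:M_{-1}\to M_{-2}$ vanishes. Concretely, this means that every pointed map $\GG\to M$, over any smooth base, is a homomorphism. In either category, we call a sheaf \emph{$1$-effective} if it has a presentation by the sheaves freely generated by the spaces $X_+\wedge\GG$.

\begin{thmi}
Let $k$ be any field.
\begin{enumerate}
\item The functor $\gamma_*$ is an equivalence from $1$-effective sheaves with transfers to orientable $1$-effective sheaves.
\item If $M\in\HI$ is orientable, then $M_{-1}$ has canonical transfers. If $k$ is perfect, $M\mapsto M_{-1}$ is an equivalence from orientable $1$-effective sheaves to the whole of $\HItr$.
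\item The functor $\gamma_*$ preserves tensor products of $1$-effective sheaves. For every $F\in\HI$, the sheaf $\GG\otimes\GG\otimes F$ has transfers.
\end{enumerate}
\end{thmi}

Thus, over a perfect field, a strictly homotopy invariant sheaf admits transfers if and only if it has one orientable delooping. Over an imperfect field we prove the ``if'' part only; the converse is a cancellation statement, which we do not address. For perfect $k$, the full faithfulness in (1) also follows from \cite{BY20} and \cite{Deg13}, and (3) is in the range of the results on two deloopings. The main new point is the existence of the transfers in (1) and (2).

\bigskip

The proof does not use \cite{Deg13}, cycle modules or framed correspondences. Let $Z\to S$ be finite and let $n$ be a section of $M_{-1}$ over $Z$. If $M$ had transfers, $z\mapsto\mathrm{Tr}_{Z/S}\,n(z)$ would be a section of $M$ over the torus of units $z$ of $Z$, and it would be determined by its poles along the divisor of non-units. We take this as a definition. For a versal family $Z\to S$, the only obstruction to realizing these poles lies at the ordinary double points of the divisor. It therefore involves only quadratic extensions, where orientability makes it vanish. Defining transfers by their poles goes back to Bass and Tate \cite{BT73}, and the use of the smooth Hilbert scheme of local complete intersections to parametrize transfers is taken from \cite{EHKSY}.

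Section~\ref{sec:statement} contains the definitions and the precise statement, Section~\ref{sec:prep} the geometric tools, and Section~\ref{sec:proof} the proof. In the last section we obtain the following complements.
\begin{itemize}
\item (Cor.~\ref{cor:modules}) D\'eglise's equivalence for homotopy modules holds over every field.
\item (Cor.~\ref{cor:half}) If $-1$ is a sum of squares in $k$, the contraction of any $\ZZ[1/2]$-linear object of $\HI$ has transfers.
\item (Ex.~\ref{ex:zero}) Over every field there is an orientable sheaf without transfers, so one delooping is optimal.
\item (Ex.~\ref{ex:one}) If $k$ has a separable quadratic extension, both factors $\GG$ are needed in (3).
\end{itemize}

\section*{Notations and conventions}

The field $k$ is arbitrary. A \emph{smooth scheme} is a smooth separated $k$-scheme of finite type, and a \emph{function field} is the field of functions of a connected smooth scheme. Sheaves are Nisnevich sheaves of abelian groups on smooth schemes, and cohomology is Nisnevich cohomology. We evaluate sheaves on essentially smooth schemes by taking colimits, and we apply statements about smooth schemes to them by spreading out. A finite morphism is \emph{syntomic} if it is flat and its fibers are local complete intersections. The scheme $\GG$ is pointed by $1$.

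\section{The conjecture of Morel with one delooping}\label{sec:statement}

\subsection{Strictly homotopy invariant sheaves}

\begin{num}
A sheaf $M$ is \emph{strictly homotopy invariant} if $H^*(X,M)\simeq H^*(\AA^1_X,M)$ for all smooth $X$. We use two standard facts. They rest on Gabber's presentation lemma, which holds over every field (\cite{CTHK}, and \cite{HK20} for finite fields).
\begin{itemize}
\item[(H1)] \emph{Stable connectivity} \cite[\S6]{Mor05}. The $\AA^1$-localization of sheaves of spectra preserves connective objects, and the homotopy sheaves of an $\AA^1$-local object are strictly homotopy invariant. Thus $\HI$ is closed under kernels, cokernels, extensions and direct sums of sheaves. Its inclusion into sheaves has a left adjoint $h$, the zeroth homotopy sheaf of the $\AA^1$-localization. This functor is monoidal for the product $F\otimes G=h(F\otimes_\ZZ G)$.
\item[(H2)] \emph{The Bloch--Ogus--Gabber theorem} \cite[\S5]{CTHK}. Let $M\in\HI$ and let $X$ be smooth. For a point $x$ of codimension $c$, we have $H^i_x(X,M)=0$ if $i\neq c$. Hence, for a closed subset $\Sigma$ of codimension at least $c$, we have $H^i_\Sigma(X,M)=0$ if $i<c$, and
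$$
H^c_\Sigma(X,M)\hookrightarrow\bigoplus_{x\in\Sigma\cap X^{(c)}}H^c_x(X,M).
$$
\end{itemize}
In particular, a section of $M$ is determined by its generic values, and a generic section extends to $X$ if it extends at each point of codimension one. By excision, $H^*_x(X,M)$ does not change when $X$ is replaced by a Nisnevich neighborhood of $x$.
\end{num}

\begin{num}
Let $M_{-1}(X)$ be the kernel of the map $M(X\times\GG)\to M(X)$ given by the unit section. By (H1), $M_{-1}$ and the sheaves associated with $X\mapsto H^i(X\times\GG,M)$ belong to $\HI$. For $i>0$ the latter vanish on function fields $K$, because $H^i(\AA^1_K,M)=0$ and $H^{i+1}_0(\AA^1_K,M)=0$. So they are zero. It follows that contraction is an exact functor of $\HI$ and that
$$
H^i_{X\times0}(X\times\AA^q,M)\simeq H^{i-q}(X,M_{-q}).
$$
We put $P_q(X)=h\big(\ZZ(X_+\wedge\GG^{\wedge q})\big)$, so that $\Hom(P_q(X),M)=M_{-q}(X)$.
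\end{num}

\subsection{Orientable sheaves}

\begin{num}
We regard $m\in M_{-1}(X)$ as a function $m(a)$ of a unit $a$, with $m(1)=0$. Define $\eta m\in M_{-2}(X)$ by
$$
(\eta m)(a,b)=m(ab)-m(a)-m(b).
$$
The Hopf map is the Hopf construction on the multiplication of $\GG$, so on a homotopy module this is its action, up to a unit.
\end{num}

\begin{df}
A section $m$ of $M_{-1}$ is \emph{additive} if $\eta m=0$. A sheaf $M\in\HI$ is \emph{orientable} if all sections of $M_{-1}$ are additive. It is \emph{$1$-effective} if it is the cokernel of a morphism between direct sums of sheaves $P_1(X)$, with $X$ smooth and affine.
\end{df}

Orientable sheaves are closed under colimits, since contraction commutes with colimits.

\begin{lm}\label{lm:adjoints}
Let $M\in\HI$.
\begin{enumerate}
\item There is a $1$-effective sheaf $M^{(1)}$ with a morphism $M^{(1)}\to M$ which is an isomorphism on contractions. The functor $M\mapsto M^{(1)}$ is right adjoint to the inclusion of $1$-effective sheaves. In particular, these are closed under colimits.
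\item The sheaf $M$ has a universal orientable quotient $M^{\ori}$, which is $1$-effective if $M$ is.
\end{enumerate}
\end{lm}
\begin{proof}
(1) Let $P\to M$ be the sum of all morphisms $P_1(X)\to M$ with $X$ affine. Let $R$ be its kernel, and form $P'\to R$ in the same way. Both maps are epimorphisms after contraction. By exactness, the cokernel $M^{(1)}$ of $P'\to P$ has contraction $M_{-1}$. The map $\Hom(G,M^{(1)})\to\Hom(G,M)$ is then bijective for $G=P_1(X)$, hence for all $1$-effective $G$.

(2) Let $M^{\ori}$ be the cokernel of the sum of the morphisms $\eta m:P_2(X)\to M$, over all affine $X$ and all $m\in M_{-1}(X)$. It is orientable because $M_{-1}\to M^{\ori}_{-1}$ is an epimorphism, and it is clearly universal. Finally, $P_2(X)$ is $1$-effective, as a direct summand of $P_1(X\times\GG)$.
\end{proof}

\subsection{Sheaves with transfers}

\begin{num}
Let $\Ztr(X)$ be the sheaf of finite correspondences to $X$. The $\AA^1$-localization of a complex is the colimit of the sequence obtained by applying Suslin's construction and Nisnevich localization alternately. Over any field, both operations lift to complexes with transfers \cite[Lect.~6 and 13]{MVW}. So if $F$ is a sheaf with transfers, then $h(F)$ has transfers, and $F\to h(F)$ is also universal among morphisms with transfers into objects of $\HItr$. We put
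$$
P^{tr}_q(X)=h\big(\Ztr(X_+\wedge\GG^{\wedge q})\big).
$$
This object corepresents $N\mapsto N_{-q}(X)$ on $\HItr$. The tensor product $\otr$ of $\HItr$ satisfies $P_q^{tr}(X)\otr P_{q'}^{tr}(X')=P_{q+q'}^{tr}(X\times X')$. The functor $\gamma_*$ is exact and preserves direct sums. An object of $\HItr$ is \emph{$1$-effective} if it is the cokernel in $\HItr$ of a morphism between direct sums of sheaves $P_1^{tr}(X)$, with $X$ affine.

Every object of $\HItr$ is orientable. Indeed, the equation
$$
s^2-\big(t(a+b)+(1-t)(ab+1)\big)s+ab=0
$$
defines a homotopy, with parameter $t$, between the correspondences $[ab]+[1]$ and $[a]+[b]$ to $\GG$.
\end{num}

\begin{thm}\label{thm:main}
Let $k$ be any field.
\begin{enumerate}
\item Let $G,N\in\HItr$ with $G$ $1$-effective. Then every morphism of sheaves $G\to N$ commutes with transfers. The functor $\gamma_*$ is an equivalence from the $1$-effective objects of $\HItr$ to the orientable $1$-effective objects of $\HI$.
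\item For $M$ orientable, $M_{-1}$ has transfers which are functorial in $M$, and which are the induced ones whenever $M$ has transfers. If $k$ is perfect, $M\mapsto M_{-1}$ is an equivalence from the orientable $1$-effective objects of $\HI$ to $\HItr$.
\item For $G,G'\in\HItr$ $1$-effective, the map $\gamma_*G\otimes\gamma_*G'\to\gamma_*(G\otr G')$ is an isomorphism. For every $F\in\HI$, the sheaf $\GG\otimes\GG\otimes F$ has a unique structure of sheaf with transfers.
\end{enumerate}
\end{thm}

\section{Preparations}\label{sec:prep}

In this section $M$ is an arbitrary object of $\HI$.

\subsection{Polar parts}

\begin{num}
Let $D$ be a closed subset of a smooth scheme $V$. The \emph{polar part} of a section over $V-D$ is its image under the boundary map $\partial:M(V-D)\to H^1_D(V,M)$.

Suppose that $D$ is a smooth divisor with equation $t$. Homotopy purity \cite[\S3, Th.~2.23]{MV99} gives an isomorphism
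$$
M_{-1}(D)\xrightarrow{\ \sim\ }H^1_D(V,M),\qquad n\mapsto[n,t].
$$
It depends only on the class of $t$ in the conormal bundle, and it commutes with pullbacks transversal to $D$. If $n$ is the restriction of $\tilde n\in M_{-1}(V)$, then $[n,t]$ is the polar part of $\tilde n(t)$. For a unit $a$ on $D$, we have $[n,at]=[n^a,t]$, where $n^a(s)=n(as)-n(a)$; by purity this can be checked on $V=D\times\AA^1$, where it is clear.

If $n$ is additive, then $n^a=n$. Moreover, the groups $H^1_D$ form a sheaf on $V$, because $H^0_D$ vanishes locally. So an additive section $n$ on any smooth divisor $D$ defines a class
$$
[n]_D\in H^1_D(V,M)
$$
without any choice, and this class commutes with transversal pullbacks.
\end{num}

\begin{lm}\label{lm:constant}
Let $V$ be a vector bundle over a smooth scheme $S$, let $T\subset V$ be an open subset containing the image of a section, and put $D=V-T$. Then the sequence
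$$
0\to M(S)\to M(T)\xrightarrow{\ \partial\ }H^1_D(V,M)\to0
$$
is exact. A section over $T$ comes from $M(S)$ if it has no pole on the henselization of $V$ at any point of $D\cap V^{(1)}$.
\end{lm}
\begin{proof}
We have $H^*(V,M)=H^*(S,M)$, so the given section splits the restriction $H^*(V,M)\to H^*(T,M)$. The last assertion follows from (H2).
\end{proof}

\subsection{The torus of a finite morphism}

\begin{df}
A finite flat morphism $p:Z\to S$ of smooth schemes is \emph{mild} if it is \'etale over a dense open subset of $S$, and $\Omega_{Z/S}$ is generated by one element at each point of codimension one of $Z$.
\end{df}

\begin{num}\label{num:torus}
Let $p$ be mild. Consider the Weil restrictions
$$
T=R_{Z/S}\GG\ \subset\ V=R_{Z/S}\AA^1,
$$
and put $D=V-T$. The scheme $V$ is a vector bundle over $S$, and $T$ contains the section $1$. Let $z$ be the tautological function on $V\times_SZ$. Its zero scheme $\tilde D$ is a subbundle of corank one over $Z$, hence is smooth. The projection $\nu:\tilde D\to V$ is finite, with image $D$.

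Let $\Sigma\subset D$ be the closed set of points over which the fiber of $\nu$ has degree at least two. Over $V^\circ=V-\Sigma$ the map $\nu$ is a closed immersion. Thus $D^\circ=D-\Sigma$ is a smooth divisor in $V^\circ$, equipped with a morphism $D^\circ\to Z$.
\end{num}

\begin{lm}\label{lm:codim}
The set $\Sigma$ has codimension at least two in $V$, and the points of $\Sigma\cap V^{(2)}$ lie over generic points of $S$.
\end{lm}
\begin{proof}
Let $\spec A$ be the fiber of $p$ over an algebraically closed field $\kappa$, centered at $s\in S$. The corresponding fiber of $\Sigma$ is $\{a\in A\mid\dim_\kappa A/aA\geq2\}$. It does not contain $1$, so it has positive codimension in $A$. If $s$ has codimension at most one, then $A=\prod_i\kappa[\epsilon]/(\epsilon^{e_i})$ because $p$ is mild. In that case the condition says that $a$ vanishes at two closed points, or lies in $(\epsilon^2)$ in a factor with $e_i\geq2$. These are linear conditions of codimension two. So every point of $\Sigma$ has codimension at least two, and at least three if $s$ is not generic.
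\end{proof}

\begin{num}\label{num:integrable}
Let $n\in M_{-1}(Z)$ be additive. Pulling it back to $D^\circ$, we get a class
$$
c(n)=[n]_{D^\circ}\in H^1_{D^\circ}(V^\circ,M).
$$
We say that $n$ is \emph{integrable} over $S$ if $c(n)$ is the polar part of a section of $M$ over $T$. By (H2) and Lemma~\ref{lm:codim}, there is an exact sequence
$$
0\to H^1_D(V,M)\to H^1_{D^\circ}(V^\circ,M)\to H^2_\Sigma(V,M).
$$
Let $w(n)\in H^2_\Sigma(V,M)$ be the image of $c(n)$. By Lemma~\ref{lm:constant}, $n$ is integrable if and only if $w(n)=0$. In that case there is a unique section
$$
\theta(n)\in M(T)
$$
with polar part $c(n)$ which vanishes along $1$.

The section $\theta(n)$ commutes with restriction to open subsets of $S$. When $p$ is \'etale, comparing polar parts gives the following properties.
\begin{itemize}
\item[(T1)] If $Z=S$, then $n$ is integrable and $\theta(n)=n(z)$.
\item[(T2)] If $Z=Z_1\sqcup Z_2$ and the restrictions $n_i$ are integrable, then so is $n$, and $\theta(n)=\theta(n_1)+\theta(n_2)$ on $T=T_1\times_ST_2$.
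\item[(T3)] The classes $c(n)$ and $w(n)$, and the section $\theta(n)$ when it exists, commute with base change along any morphism $S'\to S$ of smooth schemes.
\end{itemize}
For (T3), note that $D^\circ$ is smooth over $S$, so that the base change is transversal to it.
\end{num}

\begin{prop}\label{prop:quadratic}
Let $p:Z\to S$ be mild and let $n\in M_{-1}(Z)$ be additive. Suppose that $f^*n$ is integrable over $K$ for every separable quadratic extension $L/K$ of function fields and every morphism $f:\spec L\to Z$. Then $n$ is integrable over $S$.
\end{prop}
\begin{proof}
By (H2), it suffices to show that $w(n)$ vanishes in $H^2_v(V,M)$ for each $v\in\Sigma\cap V^{(2)}$. By Lemma~\ref{lm:codim}, $v$ lies over a generic point $\spec K$ of $S$, over which $Z$ is \'etale.

Over a separable closure of $K$, the space $V$ has coordinates $z_i$ indexed by the points of $Z$, and $\Sigma$ is the union of the subspaces $z_i=z_j=0$ for $i\neq j$. The point $v$ corresponds to the Galois orbit of a pair $\{i,j\}$. Let $K'$ be the fixed field of the stabilizer of this pair. Then $Z_{K'}=Z_1\sqcup Z_2$ with $Z_1$ of degree two, and $V_{K'}=V_1\times V_2$. The generic point $v'$ of $0\times V_2$ lies over $v$ and has the same residue field. Hence $H^2_v(V,M)=H^2_{v'}(V_{K'},M)$.

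On the neighborhood $V_1\times T_2$ of $v'$, the class $c(n)$ is the pullback of $c(n|_{Z_1})$. The section $n|_{Z_1}$ is integrable over $K'$, by hypothesis if $Z_1$ is connected, and by (T1) and (T2) otherwise. So $c(n)$ is a polar part near $v'$, and $w(n)$ vanishes there.
\end{proof}

\subsection{Hilbert schemes}

\begin{num}
Let $H_{r,d}$ be the open subscheme of the Hilbert scheme of $\AA^r$ which classifies finite syntomic subschemes of degree $d$, and let $\cZ\to H_{r,d}$ be the universal family. For a smooth affine scheme $Y$, let $H_{r,d}(Y)$ classify such subschemes together with a morphism to $Y$. It is the Weil restriction of $Y\times\cZ$ along $\cZ\to H_{r,d}$, so it is smooth and affine over $H_{r,d}$.
\end{num}

\begin{lm}\label{lm:hilb}
The scheme $H_{r,d}(Y)$ is smooth, and its universal family is mild.
\end{lm}
\begin{proof}
Mildness is preserved by smooth base change, so it suffices to treat $H_{r,d}$. Let $\cZ'\to\cZ$ be the $GL_r$-torsor of bases of the conormal bundle of $\cZ$ in $\AA^r\times H_{r,d}$. The Jacobian matrix defines a morphism $J$ from $\cZ'$ to the space of $r\times r$ matrices. We claim that $H_{r,d}$ and $J$ are smooth.

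Let $A\to\bar A$ be a surjection of local Artinian $k$-algebras, and let $\bar Z\subset\AA^r_{\bar A}$ be finite syntomic. Its conormal bundle is free, so near $\bar Z$ its ideal is generated by $r$ polynomials $\bar f_i$. They form a regular sequence on the closed fiber. Hence, for any lifts $f_i$ to $A$, the part of $\{f_1=\dots=f_r=0\}$ supported on $\bar Z$ is a flat lift of $\bar Z$. This shows that $H_{r,d}$ is smooth.

Suppose we are also given a point $\bar x\in\bar Z(\bar A)$, a conormal basis at $\bar x$, and a lift to $A$ of the Jacobian matrix. Choose the $\bar f_i$ so that they induce this basis, and lift $\bar x$ to $x\in A^r$. Lift the Taylor expansions of the $\bar f_i$ at $\bar x$ to expansions at $x$ with constant term zero and the prescribed linear terms. This shows that $J$ is smooth.

It follows that $\cZ$ is smooth. The rank of $\Omega_{\cZ/H_{r,d}}$ at a point is the corank of the Jacobian matrix. Matrices of corank at least one form a subset of codimension one, and those of corank at least two form a subset of codimension at least four. So the family is mild.
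\end{proof}

\section{The proof}\label{sec:proof}

\subsection{Quadratic extensions}

\begin{df}
Let $M\in\HI$. A section $m\in M_{-1}(X)$ is \emph{admissible} if it is additive and $g^*m$ is integrable over $K$ for every separable quadratic extension $L/K$ of function fields and every $g:\spec L\to X$.
\end{df}

\begin{prop}\label{prop:admissible}
An additive section $m\in M_{-1}(X)$ is admissible in each of the following cases.
\begin{enumerate}
\item The sheaf $M$ is orientable.
\item $X=W\times\GG$ and $m$ belongs to the subgroup $M_{-2}(W)$ of $M_{-1}(X)$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $L/K$ and $g$, and use the notation of \ref{num:torus} for $\spec L\to\spec K$. Then $V$ is a plane over $K$, $D$ is a pair of conjugate lines, and $\Sigma=\{0\}$.

(1) Put $n=g^*m$, and let $\rho:V^\circ\to\PP(V)\simeq\PP^1_K$ be the projection. We have $D^\circ=\rho^{-1}(x)$ for a closed point $x\simeq\spec L$, and $c(n)=\rho^*[n]_x$. Choose a rational point $\infty$ of $\PP(V)$. Since $H^1(\AA^1_K,M)=0$, there exists $n'\in M_{-1}(K)$ such that $[n]_x$ and $[n']_\infty$ have the same image in $H^1(\PP(V),M)$. Here $n'$ is additive because $M$ is orientable. Therefore $\rho^*[n']_\infty$ is the polar part of $n'(u)$, where $u$ is a linear form on $V$ defining $\infty$. Its image in $H^1(V^\circ,M)$ is thus zero. Hence so is the image of $c(n)$, which means that $c(n)$ is the polar part of a section over $V^\circ-D^\circ=T$.

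(2) Write $g=(g_0,u)$ with $u\in L^\times=T(K)$, and put $n=g_0^*m\in M_{-2}(L)$. We must show that $w(n(u,-))=0$. We let $u$ vary. The tautological unit $z$ on $T_L$ gives an additive section $n(z,-)\in M_{-1}(T_L)$. Its obstruction with respect to the double cover $T_L\to T$ is a class
$$
\omega\in H^2_{T\times0}(T\times V,M)\simeq M_{-2}(T).
$$
By (T3), $\omega(u)=w(n(u,-))$ and $\omega(1)=0$. Let $\cO$ be the henselization of $V$ at the generic point of $D$. Its residue field contains $L$, so $\cO$ is an $L$-algebra. Thus the double cover splits over the fraction field of $\cO$, and $\omega$ vanishes there by (T1)--(T3). By Lemma~\ref{lm:constant}, applied to $M_{-2}$, the section $\omega$ is constant. Hence $\omega(u)=0$.
\end{proof}

\subsection{Transfers along syntomic morphisms}

In this subsection, $X$ is smooth and affine, $Y=X\times\GG$, and $m\in M_{-1}(X)\subset M(Y)$ is admissible.

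\begin{prop}\label{prop:syntomic}
To each smooth affine scheme $S$, finite syntomic morphism $Z\to S$ and morphism $y:Z\to Y$, one can attach an element $\theta(Z/S,y)\in M(S)$ such that:
\begin{enumerate}
\item[(a)] $\theta$ commutes with arbitrary base change in $S$;
\item[(b)] $\theta$ is additive for disjoint unions in $Z$;
\item[(c)] $\theta(S/S,y)=y^*m$, and $\theta(Z/S,y)=0$ if $y$ factors through $X\times1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $g$ be the morphism to $X$ from the universal family over $H_{r,d}(X)$. By Lemma~\ref{lm:hilb} and Proposition~\ref{prop:quadratic}, $g^*m$ is integrable. The torus of this family is $H_{r,d}(Y)$, so we obtain a section
$$
\theta_{r,d}=\theta(g^*m)\in M(H_{r,d}(Y)).
$$
We may assume that $Z\to S$ has constant degree $d$. Choose a closed immersion $Z\subset\AA^r_S$, and let $\theta(Z/S,y)$ be the pullback of $\theta_{r,d}$ along the classifying map. If $Z$ is \'etale over $S$ and $y=(g,u)$, then by (T3) this is the value of $\theta(g^*m)$ at $u\in T(S)$, whatever the immersion. By (H2), the element is therefore independent of the immersion whenever $Z\to S$ is \'etale over a dense open subset.

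In general, two immersions, into $\AA^r_S$ and $\AA^{r'}_S$, are classified together with $y$ by a map from $S$ to an open subscheme of $H_{r,d}(Y\times\AA^{r'})$. Over this open subscheme the universal family is generically \'etale, so the two pullbacks agree there, and hence on $S$. This proves independence, and (a) follows.

For (b), a family $Z_1\sqcup Z_2\subset\AA^r_S$ is pulled back from the open subscheme of $H_{r,d_1}(Y)\times H_{r,d_2}(Y)$ on which the two subschemes are disjoint. There additivity holds generically by (T2), hence everywhere. Finally, (c) follows from (T1) and the normalization of $\theta_{r,d}$ along $1$.
\end{proof}

We write rings for their spectra, and we also write $y$ for a composite with $y$. Note that every finite extension of fields is syntomic.

\begin{lm}\label{lm:multiplicity}
Let $K$ be a function field and $E/K$ a finite extension.
\begin{enumerate}
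\item If $E'/E$ is finite and $y\in Y(E)$, then $\theta(E'/K,y)=[E':E]\,\theta(E/K,y)$.
\item Let $A$ be a $K$-algebra with residue field $E$, of the form $\cO/(\pi^e)$ for a discrete valuation ring $\cO$ with uniformizer $\pi$. If $y\in Y(A)$, then $\theta(A/K,y)=e\,\theta(E/K,y)$.
\end{enumerate}
\end{lm}
\begin{proof}
Since $M(K[t])=M(K)$, the fibers at $t=0$ and $t=1$ of a finite syntomic family over $K[t]$ with a map to $Y$ have the same $\theta$.

For monic polynomials $f,f'\in E[s]$ of degree $e$, the algebra $E[t,s]/(tf+(1-t)f')$ is such a family. So for $y\in Y(E)$, the element $\theta\big((E[s]/(f))/K,y\big)$ depends only on $e$. Taking $f=s^{e-1}(s-1)$ and using (b), we see by induction that it equals $e\,\theta(E/K,y)$. This gives (1) for simple extensions, and then in general by induction.

For (2), consider the finite $K[t]$-algebra $A[t,s]/(\pi-ts,s^e)$, which maps to $Y$ through $A$. After inverting $t$ it becomes $A[t^{\pm1}]$, and its fiber at $t=0$ is $E[s]/(s^e)$. All fibers are complete intersections of the same degree, so the family is syntomic. At $t=0$ the map to $Y$ factors through $E$, and the previous computation applies.
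\end{proof}

\subsection{Finite correspondences}

\begin{prop}\label{prop:key}
Let $M\in\HI$ and let $X$ be smooth and affine. Evaluation at the tautological section is a bijection from the group $\Hom(P_1^{tr}(X),M)$ of morphisms of sheaves onto the set of admissible sections of $M_{-1}(X)$.
\end{prop}
\begin{proof}
Put $Y=X\times\GG$. A morphism $P_1^{tr}(X)\to M$ is the same as a morphism of sheaves $\Ztr(Y)\to M$ which vanishes on $\Ztr(X\times1)$. The tautological section of $P_1^{tr}(X)$ is admissible by Proposition~\ref{prop:admissible}(1), hence so is its image in $M$.

\smallskip
\noindent(1) \emph{Injectivity.} Let $\Phi:\Ztr(Y)\to M$ vanish on $\Ztr(X\times1)$ and on the identity of $Y$, hence on all graphs of morphisms. A finite flat $Z\to S$ with a map $y:Z\to Y$ defines a finite correspondence $y_*[Z]$, compatibly with base change.

Suppose first that $Z\to S$ is \'etale, and fix $g:Z\to X$. Consider the correspondence $\alpha=(g,z)_*[T\times_SZ]$ from $T$ to $Y$. Let $\cO$ be the henselization of $V$ at a generic point of $D$. This point lies in $D^\circ$, so $Z\times_S\spec\cO=\spec\cO\sqcup Z'$, with $z$ invertible on $Z'$. Over the fraction field of $\cO$, the cycle $\alpha$ is thus the sum of a graph and of a correspondence defined over $\cO$. So $\Phi(\alpha)$ has no pole. By Lemma~\ref{lm:constant} it equals its value along $1$, which is zero.

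Hence $\Phi(y_*[Z])=0$ for all \'etale families. By Lemma~\ref{lm:hilb} and (H2), the same holds for the universal family over $H_{r,d}(Y)$, and therefore for all finite syntomic families over affine bases. The generic fiber of an integral correspondence is the spectrum of a field, so it is such a family. By (H2), $\Phi=0$.

\smallskip
\noindent(2) \emph{Construction of a preimage.} Let $m$ be admissible. Let $S$ be smooth and connected with function field $K$, and let $C\subset S\times Y$ be integral, finite and surjective over $S$. Put
$$
\Theta(C)=\theta(k(C)/K,y)\in M(K),
$$
where $y$ is the projection to $Y$. Let $\cO$ be the local ring of $S$ at a point of codimension one, and let $\tilde\cO$ be its integral closure in $k(C)$. Then $\tilde\cO$ is regular, finite and flat over $\cO$, hence syntomic, and it maps to $Y$. So $\theta(\tilde\cO/\cO,y)\in M(\cO)$ extends $\Theta(C)$. By (H2), $\Theta(C)\in M(S)$.

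By linearity we get maps $\Theta:\Ztr(Y)(S)\to M(S)$. By Proposition~\ref{prop:syntomic}(c), they vanish on $\Ztr(X\times1)$ and send the identity to $m$.

\smallskip
\noindent(3) \emph{Naturality.} It remains to show that $\Theta$ commutes with pullback along any morphism $f:S'\to S$ of connected smooth schemes. This can be checked over the function field $K'$ of $S'$. We use the same reduction as in \cite[\S3]{Deg13}. The morphism $f$ is the composite of its graph and a smooth projection. Near the generic point of $S'$, the graph is a composite of inclusions of smooth divisors. So there are two cases.

If $f$ is smooth, then $k(C)\otimes_KK'$ is a product of fields, and its spectrum is the generic fiber of the cycle $f^*C$. The claim follows from (a) and (b) of Proposition~\ref{prop:syntomic}.

If $S'$ is a smooth divisor, let $\cO$ be the local ring of $S$ at its generic point. Then
$$
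\tilde\cO\otimes_\cO K'=\prod_j\cO_j/(\pi_j^{e_j}),
$$
where the $\cO_j$ are discrete valuation rings, with uniformizers $\pi_j$ and residue fields $E_j$. Let $c_j$ be the closed point of $Y_{K'}$ defined by $E_j$. By (a), (b) and Lemma~\ref{lm:multiplicity},
$$
f^*\Theta(C)=\sum_je_j\,[E_j:\kappa(c_j)]\ \theta(\kappa(c_j)/K',y).
$$
On the other hand, $\sum_je_j[E_j:\kappa(c_j)]\,c_j$ is the generic fiber of the intersection cycle $f^*C$, by \cite[Ex.~1.2.3]{Ful}. Hence $f^*\Theta(C)=\Theta(f^*C)$.
\end{proof}

\subsection{The equivalence of categories}

We now prove Theorem~\ref{thm:main}. All the schemes $X$, $X'$ below are smooth and affine.

\begin{num}
\emph{Proof of (1).} By Propositions~\ref{prop:admissible}(1) and \ref{prop:key}, we have $\Hom(P_1^{tr}(X),N)=N_{-1}(X)$ for every orientable $N$. Since $P_1^{tr}(X)$ is itself orientable, this means that
$$
\gamma_*P_1^{tr}(X)\simeq P_1(X)^{\ori}.
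$$
If $N$ has transfers, then $N_{-1}(X)$ is also the group of morphisms with transfers from $P_1^{tr}(X)$ to $N$. So all morphisms $G\to N$ commute with transfers when $G=P_1^{tr}(X)$. Taking sums and cokernels, the same holds for every $1$-effective $G$. For such $G$, the sheaf $\gamma_*G$ is orientable, and it is $1$-effective by Lemma~\ref{lm:adjoints}.

Conversely, let $M$ be orientable and $1$-effective. Apply the colimit preserving functor $(-)^{\ori}$ to a presentation of $M$. This exhibits $M$ as the cokernel of a morphism between direct sums of sheaves $P_1^{tr}(X)$. That morphism commutes with transfers, so $M$ is in the essential image.
\end{num}

\begin{num}
\emph{Proof of (2).} If $M$ is orientable, so is $M^{(1)}$, because it has the same contractions. By (1), $M^{(1)}$ has transfers, functorially in $M$, and they induce transfers on $M^{(1)}_{-1}=M_{-1}$. If $M$ has transfers, then $M^{(1)}\to M$ commutes with them, again by (1). So the two structures on $M_{-1}$ agree.

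Now let $k$ be perfect. By Voevodsky's cancellation theorem \cite{Voe10} (see \cite[\S1]{Deg11} for this form), the functor $F\mapsto F\otr P_1^{tr}(\spec k)$ is fully faithful on $\HItr$, and contraction is a left inverse of it. This functor preserves colimits and sends $P_0^{tr}(X)$ to $P_1^{tr}(X)$. Its essential image therefore consists of the $1$-effective objects, and we conclude by (1).
\end{num}

\begin{num}
\emph{Proof of (3).} A morphism $\GG\otimes\GG\otimes P_0(X)\to M$ is the same as a section $m\in M_{-2}(X)$ which is additive in both variables. By Proposition~\ref{prop:admissible}(2), such an $m$ is admissible as a section of $M_{-1}(X\times\GG)$. By Proposition~\ref{prop:key}, it extends uniquely to
$$
P_1^{tr}(X\times\GG)=P_1^{tr}(X)\oplus P_2^{tr}(X),
$$
and the extension vanishes on the first summand by uniqueness. Conversely, the tautological section of $P_2^{tr}(X)$ is additive in both variables. Hence
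\begin{equation*}
\GG\otimes\GG\otimes P_0(X)\simeq\gamma_*P_2^{tr}(X).\tag{$*$}
\end{equation*}
The right hand side is orientable and $1$-effective. Any $F\in\HI$ has a presentation by the sheaves $P_0(X)$, so $\GG\otimes\GG\otimes F$ is also orientable and $1$-effective. By (1), it has unique transfers.

For the assertion on tensor products, both sides preserve colimits in each variable, so we may take $G=P_1^{tr}(X)$ and $G'=P_1^{tr}(X')$. Consider the maps
$$
(\GG\otimes P_0(X))\otimes(\GG\otimes P_0(X'))\to\gamma_*G\otimes\gamma_*G'\to\gamma_*P_2^{tr}(X\times X').
$$
The first is an epimorphism, since $\gamma_*G$ and $\gamma_*G'$ are quotients of $P_1(X)$ and $P_1(X')$. The composite is the isomorphism $(*)$. So the second map is an isomorphism.\qed
\end{num}

\section{Some further comments}

\subsection{Homotopy modules}

\begin{num}
A \emph{homotopy module} is a family $(F_n)_{n\in\ZZ}$ of objects of $\HI$ with isomorphisms $F_n\simeq(F_{n+1})_{-1}$. It is orientable if every $F_n$ is. Homotopy modules with transfers are defined in the same way in $\HItr$. For perfect $k$, the next statement is the first part of the main theorem of \cite{Deg13}.
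\end{num}

\begin{cor}\label{cor:modules}
Over any field, forgetting transfers is an equivalence from homotopy modules with transfers to orientable homotopy modules.
\end{cor}
\begin{proof}
Let $F_*$ be orientable. Give $F_n\simeq(F_{n+1})_{-1}$ the transfers of Theorem~\ref{thm:main}(2). By that statement, they agree with the transfers induced by any transfers on $F_{n+1}$. So $F_*$ becomes a homotopy module with transfers, and this is the only such structure. It is functorial in $F_*$.
\end{proof}

\begin{cor}\label{cor:half}
Let $M\in\HI$. Then $M_{-1}$ has canonical transfers in each of the following cases:
\begin{enumerate}
\item $M_{-2}=0$;
\item $-1$ is a sum of squares in $k$, and $2$ is invertible on $M$.
\end{enumerate}
\end{cor}
\begin{proof}
We check that $M$ is orientable, which is clear in case (1). In case (2), choose a perfect subfield $k_0\subset k$ in which $-1$ is a sum of squares, and let $m\in M_{-1}(X)$. The sheaf $M'(U)=M(U\times_{k_0}X)$ is strictly homotopy invariant over $k_0$, by (H1). By \cite[Th.~3.37]{Mor12}, the pointed map $m:\GG\to M'$ factors through a homomorphism from the Milnor--Witt sheaf $K_1^{MW}$. In that sheaf, $[ab]-[a]-[b]=\eta[a][b]$. This element is killed by a power of $2$, because $\eta\in K_{-1}^{MW}(k_0)=W(k_0)$ is. Hence $\eta m=0$.
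\end{proof}

\subsection{Optimality}

The first example, which follows Levine \cite[\S2]{Lev10}, shows that one cannot dispense with the delooping.

\begin{ex}\label{ex:zero}
Let $E$ be an elliptic curve over $k$. For $U$ smooth and connected, let $M(U)$ be the free abelian group on $E(U)=E(k(U))$. This defines a sheaf which is invariant under passing to dense open subsets, so it has no higher cohomology. It is homotopy invariant, and $M_{-1}=0$. Thus $M$ is an orientable object of $\HI$.

If $M$ had transfers, the identity of $E$ would give a morphism $\Ztr(E)\to M$, which would kill principal divisors by homotopy invariance. But for the generic point $x\in E(k(E))$, the principal divisor $[x]+[-x]-2[0]$ is nonzero in $M(k(E))$.
\end{ex}

The second example shows that an additive section need not be admissible.

\begin{ex}\label{ex:one}
Let $L/k$ be a separable quadratic extension. We claim that $\GG\otimes P_0(\spec L)$ is not orientable, and so has no transfers. We use the notation of \ref{num:torus} for $\spec L\to\spec k$.

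Let $K_2$ be the sheaf of unramified Milnor $K_2$, and let $B\in\HI$ be the cokernel of the norm $K_2(-\times_k\spec L)\to K_2$. Then $B$ vanishes on $L$-schemes, and $B_{-2}(k)=\ZZ/2$. The divisor $D^\circ$ has a Nisnevich neighborhood which is an $L$-scheme. So for any smooth $U$,
$$
H^i(U\times T,B)=H^i(U\times(V-0),B)=H^i(U,B)\oplus H^{i-1}(U,B_{-2}).
$$
The same formula holds with $B_{-2}$ in place of $B$. Therefore $B(T^r)=B(k)$ for all $r$, we have $H^1(T,B)=\ZZ/2$, and a class in $H^1(T\times T,B)$ is determined by its restrictions to the two axes.

Let $M\to T$ be the nontrivial $B$-torsor, and choose a point of $M(k)$ over $1$. By the above, the pullback of $M$ along the multiplication of $T$ is isomorphic to the sum of its pullbacks along the two projections. There is a unique such isomorphism respecting base points, and it defines a composition law on $M$. The defects of associativity, commutativity and unitality are sections of $B$ over powers of $T$ which vanish at $1$, so they are zero. We obtain an extension of abelian sheaves
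$$
0\to B\to M\to T\to0 .
$$
Since $B$ and $T$ are strictly homotopy invariant, so is $M$.

On $L$-schemes we have $M=T=\GG\times\GG$, with coordinates $z$ and its conjugate. Let $m\in M_{-1}(L)$ be the additive section $s\mapsto(s,1)$. The identity of $T$, viewed as a section of the sheaf $T$, has as polar part the image of $c(m)$. If $m$ were integrable, $\theta(m)\in M(T)$ would therefore lift the identity of $T$, by uniqueness in \ref{num:integrable}. This is impossible because the torsor is nontrivial.

Now $m$ is the image of the tautological section under a morphism $\GG\otimes P_0(\spec L)\to M$. So that section is not admissible either, and the claim follows from Proposition~\ref{prop:admissible}(1).
\end{ex}

\begin{rem}
For perfect $k$, Theorem~\ref{thm:main} is the orientable case of the conjecture of \cite{BY20} for $q=1$. Example~\ref{ex:one} shows that orientability cannot be dropped there. Indeed, the sheaf $\GG\otimes P_0(\spec L)$ is $1$-effective and its $\GG$-stabilization is killed by $\eta$, so the conjecture would make it orientable. We do not treat this question, or the optimality of (3), for fields without separable quadratic extensions.

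In the example, the nonzero class $w(m)$ is a Gersten differential from codimension one to codimension two, taken at the double point of $D$, although $m$ has no pole on the normalization of $D$. In this degree, the differential of a general strictly homotopy invariant sheaf is therefore not given by the normalization formula of the Rost--Schmid complex of \cite[Ch.~5]{Mor12}. That formula is not used anywhere above.
\end{rem}

\end{document}
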